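\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Liouville theorems for indefinite fractional diffusion]{Liouville theorems for indefinite fractional diffusion equations with general weights and nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation
$$
(-\Delta)^s u=h(x_N)f(u)\quad\hbox{in }\R^N,
$$
where $s\in(0,1)$ and $h$ is nondecreasing and changes sign. For $f\in C^1([0,+\infty))$ we show that a positive, bounded solution exists if and only if $f$ has a positive zero. No growth is required of $h$ and no monotonicity of $f$. When $h$ increases at a definite rate and $f$ obeys a power type condition, we also exclude all unbounded positive solutions. The main tool is a coupling between the kernels of $(-\Delta)^s$ in dimensions $N$ and $N-1$.
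\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the nonexistence of positive solutions of
\begin{equation}\label{prob}
(-\Delta)^s u=h(x_N)f(u)\quad\hbox{in }\R^N,
\end{equation}
where $x=(x',x_N)\in\R^{N-1}\times\R$ and the weight $h$ may change sign. Here $0<s<1$ and
$$
(-\Delta)^s u(x)={\rm P.V.}\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,\qquad K(x)=\frac{c(N,s)}{|x|^{N+2s}},
$$
the constant being chosen so that the symbol of the operator is $|\xi|^{2s}$.

Such equations appear when solutions of an indefinite boundary value problem are rescaled near the zero set of the weight. For $s=1$ they were studied in \cite{BCDN,Lin,DL}. In the nonlocal case, Chen and Zhu \cite{CZ} excluded positive, bounded solutions for $h(t)=t$, $f(t)=t^p$, $p>1$ and $s\ge\frac12$; see \cite{CLZ} for all $s\in(0,1)$.

Our starting point is Theorem 1 of Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas \cite{BDGQ}. It states that \eqref{prob} has no positive, bounded solution under the following conditions. The weight $h$ is H\"older continuous and nondecreasing, $h(0)=0<h(t)$ for $t>0$, and $h(t)\to+\infty$ as $t\to+\infty$. The function $f$ is locally Lipschitz and nondecreasing, $f(0)=0<f(t)$ for $t>0$, and its difference quotients tend to zero at the origin. Related theorems were later obtained for parabolic equations \cite{CWW}, master equations \cite{CG} and mixed local and nonlocal operators \cite{WW}.

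The usual proof has two stages. The moving planes method, which relies on the boundedness of $u$, shows that $u$ increases with $x_N$. Then an eigenvalue argument, which relies on $h\to+\infty$, gives a contradiction. When $h$ is bounded, the second stage meets a real obstacle. The limit $v(x')$ of $u$ as $x_N\to+\infty$ solves $(-\Delta)^s v=h(+\infty)f(v)$ in $\R^{N-1}$, and this equation may well have positive, bounded solutions.

Our purpose is to dispense with the growth of $h$, the monotonicity of $f$ and the boundedness of $u$. We will refer to the following as hypotheses (H):

\begin{itemize}
\item[(H1)] $h\in C^\alpha_{\rm loc}(\R)$ for some $\alpha\in(0,1)$, $h\le0$ in $(-\infty,0]$, and $h$ is positive and nondecreasing in $(0,+\infty)$.
\item[(H2)] $f$ is positive and locally Lipschitz in $(0,+\infty)$.
\item[(H3)] $\liminf_{t\to+\infty}f(t)>0$.
\end{itemize}

Let $\cL=L^1(\R^N,(1+|x|)^{-N-2s}dx)$. We call a function \emph{regular} if it belongs to $\cL\cap C^{2s+\beta}_{\rm loc}(\R^N)$ for some $\beta>0$. A solution is a regular function which verifies \eqref{prob} at every point.

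\begin{theorem}\label{th1}
Assume {\rm (H)}, that $f$ is Lipschitz up to the origin, and that
\begin{equation}\label{origin}
\limsup_{r,t\to0}\frac{f(r)-f(t)}{r-t}\le0\qquad\hbox{or}\qquad\liminf_{t\to0}\frac{f(t)}t>0.
\end{equation}
Then \eqref{prob} has no positive solution which is bounded in every strip $\{0<x_N<T\}$. In particular it has no positive, bounded solution, and for this last assertion {\rm (H3)} is not needed.
\end{theorem}

This contains Theorem 1 of \cite{BDGQ}. Since \eqref{origin} holds for every nonnegative $f$ which is $C^1$ up to the origin, we obtain a complete answer for smooth nonlinearities.

\begin{corollary}\label{cor}
Let $h\in C^\alpha_{\rm loc}(\R)$ be nondecreasing and take both signs, and let $f\in C^1([0,+\infty))$ be arbitrary. Then \eqref{prob} has a positive, bounded solution if and only if $f$ vanishes somewhere in $(0,+\infty)$.
\end{corollary}

Our second theorem requires no bound on the solution.

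\begin{theorem}\label{th2}
Assume {\rm (H)} and the following:
\begin{itemize}
\item[(i)] $h$ is locally Lipschitz in $(0,+\infty)$, and for every $T>0$ there is $\gamma>0$ such that $\gamma h(t)\le th'(t)\le1/\gamma$ for a.e. $t\in(0,T)$;
\item[(ii)] $f(t)/t^q$ is nonincreasing in $(0,+\infty)$ for some $q>0$.
\end{itemize}
Then \eqref{prob} has no positive solution.
\end{theorem}

The exponent $q$ can be arbitrarily large. Examples are $h(t)=\arctan t$ or $h(t)=|t|^{\sigma-1}t$ with $\sigma>0$, together with $f(t)=t^p$ or $f(t)=t^p(2+\sin(\log t))$ with any $p\ge0$.

Neither the sign condition nor the monotonicity in (H1) can be dropped. If $N>2s$, there are positive, bounded solutions for $h\equiv1$ and $f(t)=t^{\frac{N+2s}{N-2s}}$. Also, for $u=2+\arctan x_N$ the second differences $2u(x)-u(x+y)-u(x-y)$, $y_N\ne0$, have the sign of $x_N$. Hence, for any $f$ as in (H2), $u$ solves \eqref{prob} with a weight $h(t)$ which has the sign of $t$. We do not know whether (H) alone excludes positive solutions. In particular, we leave open the case where $h$ is constant on a subinterval of $(0,+\infty)$ and $u$ is unbounded in a strip.

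\medskip

Let us describe the proofs. We first show that $u$ is monotone in the upper half-space. For Theorem \ref{th1} we use moving planes in integral form, following \cite{FW,BDGQ}. For Theorem \ref{th2} we move very large spheres instead (see \cite{CLZh} for the fractional moving spheres method). They cut a bounded cap from $\{x_N>0\}$, and the increase of $h$ absorbs the errors due to their curvature.

We then show that the inequality $u(x)\le v(x')$ improves itself to $\sup u\le\inf v$, so that $v$ is constant, which is impossible. For $s=1$ and zero Dirichlet data in a half-space, this principle is due to Qian, Wang and Wei \cite{QWW} and to Huang, Zhou and Zou \cite{HZZ}, who used it to prove a conjecture of Berestycki, Caffarelli and Nirenberg. As in \cite{QWW}, we use horizontal displacements which are quadratic in the height. Comparison over balls of variable radius goes back to Caffarelli \cite{C}. In our case the operator is nonlocal, $u$ vanishes nowhere and $v$ may take the value $+\infty$. We deal with this by constructing a coupling of the kernels in dimensions $N$ and $N-1$, with the help of Moser's flow \cite{M}. Couplings of L\'evy measures were used for comparison principles in \cite{GMS}.

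\medskip

Section 2 contains some linear estimates, and Section 3 the proof of monotonicity. The coupling is constructed in Section 4, and the main results are proved in Section 5.

\section{Some linear estimates}

A solution in $\R^N$ is also a solution in $\R^{N+2}$, independent of the new variables. Thus \emph{we assume from now on that $N\ge3$}. Decreasing $\beta$, we also assume $2s+\beta\in(0,1)\cup(1,2)$. We write $L=(-\Delta)^s$, $\R^N_+=\{x_N>0\}$ and $t^\pm=\max\{\pm t,0\}$, and $\Phi(x)=c|x|^{2s-N}$ is the fundamental solution of $L$. We fix a radial $\chi_0\in C_c^\infty(B_2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ in $B_1$.

If $B=B_\rho(a)$ and $u$ is regular, then (cf. \cite{BGR,La})
\begin{equation}\label{rep}
u(x)=\int_BG_B(x,y)Lu(y)\,dy+\int_{B^c}P_B(x,y)u(y)\,dy,\quad x\in B,
\end{equation}
where
\begin{align*}
P_B(x,y)&=c\left(\frac{\rho^2-|x-a|^2}{|y-a|^2-\rho^2}\right)^s|x-y|^{-N},\\
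G_B(x,y)&=\Phi(x-y)\,I\left(\frac{(\rho^2-|x-a|^2)(\rho^2-|y-a|^2)^+}{\rho^2|x-y|^2}\right),
\end{align*}
and $I(t)=c\int_0^t\tau^{s-1}(1+\tau)^{-N/2}d\tau$ with $I(+\infty)=1$. Moreover, $\int_{B^c}P_B(x,\zeta)\Phi(\zeta-y)\,d\zeta=\Phi(x-y)-G_B(x,y)$ for $y\ne x$.

We begin with a Hopf type bound for the averages
$$
\cA(u;z,D)=D^{2s}\int_{\R^N}\frac{|u(y)|}{(D+|y-z|)^{N+2s}}\,dy.
$$
They change at most by a constant factor when $z$ is moved a distance at most $D$.

\begin{lemma}\label{hopf}
Let $u\ge0$ be regular, with $Lu\ge0$ in $\R^N_+$. Then
$$
\cA(u;z,D)\le C(N,s)\,(D/z_N)^s\,u(z)\quad\hbox{whenever }0<z_N\le D.
$$
\end{lemma}

\begin{proof}
Let $a=(z',D)$ and $B=B_D(a)$. For $y\notin B$ we have $P_B(z,y)\ge c(z_ND)^s(D+|y-z|)^{-N-2s}$, so \eqref{rep} gives the bound for the part of the integral over $B^c$. In particular $u(p)\le C(D/z_N)^su(z)$ for some $p\in B_D(a+3De_N)$. Since $B_D(p)\subset\R^N_+\setminus B$, formula \eqref{rep} in $B_D(p)$ gives $D^{-N}\int_Bu\le Cu(p)$, which bounds the remaining part.
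\end{proof}

\begin{lemma}\label{linear}
Let $m,T>0$. No positive regular function verifies both $Lu\ge0$ in $\R^N_+$ and $Lu\ge m\min\{u,1\}$ in $\{x_N>T\}$.
\end{lemma}

\begin{proof}
For $R>T$ let $\mu_R>0$ be the minimum of $u$ in $\overline B_R(3Re_N)$. By \eqref{rep} in $B_{2R}(3Re_N)$ we have $\mu_R\ge cmR^{2s}\min\{\mu_R,1\}$. For large $R$ this forces $\mu_R\ge cmR^{2s}$. But $\mu_R\le C\cA(u;e_N,R)\le CR^su(e_N)$ by Lemma \ref{hopf}, a contradiction.
\end{proof}

Next we treat reflections in spheres and hyperplanes together. Let $\Sigma$ be a ball $B_\rho(a)$ or a half-space, and let $x^*$ be the reflection of $x$ in $\p\Sigma$. In the first case set $j(x)=\rho/|x-a|$, and in the second $j\equiv1$, $\rho=+\infty$. The Kelvin transform $u^*(x)=j(x)^{N-2s}u(x^*)$ verifies $Lu^*(x)=j(x)^{N+2s}(Lu)(x^*)$. For $x\in\overline\Sigma$ and $y\in\Sigma$ we have $|x-y^*|\ge j(y)|x-y|$, with equality exactly when $x\in\p\Sigma$. Hence the kernels
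\begin{align*}
\cG(x,y)&=\Phi(x-y)-j(y)^{N-2s}\Phi(x-y^*),\\
\mathcal K(x,y)&=K(x-y)-j(y)^{N+2s}K(x-y^*)
\end{align*}
are positive in $\Sigma\times\Sigma$ and vanish for $x\in\p\Sigma$. If $w^*=-w$, the change of variables $y\mapsto y^*$ gives, for $x\in\Sigma$ other than the center,
\begin{equation}\label{anti}
Lw(x)={\rm P.V.}\int_\Sigma(w(x)-w(y))\mathcal K(x,y)\,dy+\mathcal V(x)w(x),
\end{equation}
where $\mathcal V(x)=\int_{\Sigma^c}K(x-y)\,dy+\int_\Sigma j(y)^{N+2s}K(x-y^*)\,dy>0$.

\begin{lemma}\label{reflect}
Let $u\ge0$ be regular, $w=u^*-u$, $p\in\p\Sigma$ and $0<D\le\rho/8$. Then for $x\in\Sigma\cap B_{D/4}(p)$,
$$
w^-(x)\le\int_{\Sigma\cap B_{2D}(p)\cap\{w<0\}}\cG(x,y)(Lw)^-(y)\,dy+C(N,s)\frac{|x-p|}D\,\cA(u;p,D).
$$
\end{lemma}

\begin{proof}
We may assume $p=0$ and $D=1$. Let $\Theta$ be a smooth concave function with $0\le\Theta'\le1$ which vanishes in a neighborhood of $[0,+\infty)$. Define $W=\Theta(w)$ in $\Sigma$ and extend it so that $W^*=-W$. Then $W$ vanishes near $\p\Sigma$ and is $C^{2s+\beta}$ in $B_3$. By \eqref{anti} and concavity,
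\begin{equation}\label{kato}
LW\ge\Theta'(w)Lw\ge-\mathbf 1_{\{w<0\}}(Lw)^-\quad\hbox{in }\Sigma\cap B_2.
\end{equation}
In $\Sigma$ we have $|W|\le w^-\le u$. Since $|y^*|=j(y)|y|$ and $j\le\frac43$ in $B_2$,
$$
\int_{\Sigma^c}\frac{|W(y)|\,dy}{(1+|y|)^{N+2s}}=\int_\Sigma|W(y)|\left(\frac{j(y)}{1+j(y)|y|}\right)^{N+2s}dy\le C\cA(u;0,1).
$$
Thus $\cA(W;0,1)\le C\cA(u;0,1)$.

The cut-off $\chi(y)=\chi_0(y)\chi_0(y^*)$ is invariant under the reflection and equals $1$ in $B_{1/2}$. Its derivatives are bounded independently of $\rho$. Set
$$
H(x)=W(x)-\Phi*(\chi LW)(x).
$$
For $|x|\le\frac14$, integration by parts gives $H(x)=\int W(y)M(x,y)\,dy$, where $M(x,\cdot)=L[(1-\chi)\Phi(x-\cdot)]$. The function $(1-\chi)\nabla\Phi(x-\cdot)$ is bounded in $C^2(\R^N)$, so $\nabla_xM$ is bounded. For $|y|\ge3$ we have $M(\cdot,y)=\Phi*(\chi K(y-\cdot))$, so $|\nabla_xM|\le C|y|^{-N-2s}$. Therefore $|\nabla H|\le C\cA(u;0,1)$ in $B_{1/4}$.

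By antisymmetry, $\Phi*(\chi LW)(x)=\int_\Sigma\cG(x,y)\chi(y)LW(y)\,dy$. In particular $H(0)=0$, and so $|H(x)|\le C|x|\cA(u;0,1)$. We conclude by using \eqref{kato} and letting $\Theta(t)\to\min\{t,0\}$.
\end{proof}

\section{Monotonicity of solutions}

In this section (H) holds and $u$ is a positive solution of \eqref{prob}. If the second condition in \eqref{origin} holds, then $f(t)\ge m\min\{t,1\}$ for some $m>0$, and this contradicts Lemma \ref{linear}. Hence only two situations have to be considered:

\begin{itemize}
\item[(A)] $f$ is Lipschitz up to the origin, the first condition in \eqref{origin} holds, and $u$ is bounded in every strip $\{0<x_N<T\}$;
\item[(B)] conditions (i) and (ii) of Theorem \ref{th2} hold.
\end{itemize}

For $\la\ge0$ set $\Sigma_\la=\{x_N<\la\}$, $u_\la(x)=u(x',2\la-x_N)$ and $w_\la=u_\la-u$. At points $y\in\Sigma_\la$ with $y_N\le0$ we have $Lw_\la\ge0$. At the remaining ones, $Lw_\la\ge h(y_N)(f(u_\la)-f(u))$. We apply Lemma \ref{reflect} in $\Sigma_\la$ and let $D\to+\infty$. Its last term is $O(D^{s-1})$ by Lemma \ref{hopf}, so that for $x\in\Sigma_\la$
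\begin{equation}\label{planes}
w_\la^-(x)\le h(\la)\int_{\{0<y_N<\la,\ w_\la<0\}}\cG(x,y)\,(f(u(y))-f(u_\la(y)))^+\,dy.
\end{equation}
The choice $\la=0$ shows that, in both situations,
\begin{equation}\label{zero}
u(x',-t)\le u(x',t)\quad\hbox{for }t\ge0.
\end{equation}

\begin{lemma}\label{compact}
In situation {\rm (A)}, $u$ is bounded and uniformly continuous in every strip $\{|x_N|\le T\}$. If $\mu\ge0$ and $w_\mu\ge0$ in $\Sigma_\mu$, then for all $b,\de>0$
$$
\inf\{w_\mu(x):\ 0\le x_N\le\mu-b,\ u(x)\ge\de\}>0.
$$
\end{lemma}

\begin{proof}
By \eqref{zero}, the horizontal translates of $u$ are locally uniformly bounded. By Lemma \ref{hopf} with $z=e_N$, they are bounded in $\cL$, and the $\cL$-norms of their restrictions to $\{|y|>D\}$ are uniformly $O(D^{-s})$. Interior estimates \cite{S} show that they are precompact in $\cL\cap C_{\rm loc}^{2s+\beta}$ for a small $\beta>0$. This gives the first assertion.

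If the second one fails, a limit of translates is a solution $\tilde u\ge0$, $\tilde u\not\equiv0$, such that $\tilde w_\mu\ge0$ in $\Sigma_\mu$ and $\tilde w_\mu(x_0)=0$ at a point with $0\le x_{0,N}<\mu$. The equation gives $L\tilde w_\mu(x_0)\ge0$, and then $\tilde w_\mu\equiv0$ by \eqref{anti}. But $\tilde u>0$ in $\R^N_+$ by Lemma \ref{hopf}, so the equation also gives $L\tilde w_\mu>0$ in $\{x_N<0\}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{mono}
In both situations {\rm (A)} and {\rm (B)}, we have $u(x',t)\le u(x',t')$ whenever $t'\ge|t|$.
\end{theorem}

\begin{proof}
\noindent{\it Situation} (A). We have to show that $w_\la\ge0$ in $\Sigma_\la$ for all $\la\ge0$. Writing $t=\la-x_N>0$ and integrating first in $y'$, we find
\begin{align}
\int_{\{\la-b<y_N<\la\}}\cG(x,y)\,dy&=c\int_0^b\int_{|t-\tau|}^{t+\tau}\eta^{2s-2}\,d\eta\,d\tau\nonumber\\
&\le c\int_{(t-b)^+}^{t+b}\min\{2\eta,b\}\,\eta^{2s-2}d\eta\le C_0b^{2s}.\label{thin}
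\end{align}
Suppose that $\la_*=\sup\{\la\ge0:\ w_\mu\ge0\hbox{ in }\Sigma_\mu\hbox{ for }0\le\mu\le\la\}$ is finite. By continuity, $w_{\la_*}\ge0$ in $\Sigma_{\la_*}$. Let $T=\la_*+1$, and let $\Lambda$ be a Lipschitz constant for $f$ on the range of $u$ in $\{0<x_N<2T\}$. Choose $b>0$ with $h(T)\Lambda C_0(2b)^{2s}\le\frac14$. By \eqref{origin}, there is $\de>0$ such that
$$
h(T)\,C_0T^{2s}\,(f(r)-f(t))\le\tfrac14(r-t)\quad\hbox{for }0<t<r<\de.
$$
By Lemma \ref{compact}, if $\la>\la_*$ is close enough to $\la_*$, every point $y$ in the domain of integration of \eqref{planes} verifies $u(y)<\de$ or $y_N>\la-2b$. Then \eqref{planes} and \eqref{thin} give
$$
\sup_{\Sigma_\la}w_\la^-\le\tfrac12\sup_{\{0<y_N<\la\}}w_\la^-<+\infty.
$$
Hence $w_\la\ge0$ in $\Sigma_\la$ for all such $\la$, against the definition of $\la_*$.

\medskip

\noindent{\it Situation} (B). By \eqref{zero}, it suffices to show that $u$ is nondecreasing in $x_N$ in $\R^N_+$. Fix $T>0$, let $\gamma$ be given by (i) for the interval $(0,3T)$, and let $0<\e<\gamma/(4q)$. For $R\ge T$ and $0<\la\le T$ we reflect in the boundary of $\Sigma=B_\rho(a)$, where $a=-Re_N$ and $\rho=R+\la$. For $x$ in the cap $\mathcal C_\la=\Sigma\cap\R^N_+$, set $d(x)=|x^*-x|$ and $\nu=(x-a)/|x-a|$. Since $\nu_N\ge R/\rho\ge\frac12$ and $|x-a|>R$, we have
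\begin{equation}\label{geom}
|\nu'|\le\sqrt{2T/R},\quad\tfrac12d(x)\le x_N^*-x_N,\quad x_N^*<3T,\quad1<j(x)\le1+\frac{d(x)}R,
\end{equation}
and also $j(x)\le2$. Define
$$
Q(\la)=\sup_{x\in\mathcal C_\la}\frac{x_N^*}{d(x)}\log\frac{u(x)}{u(x^*)}.
$$

\smallskip

\noindent{\bf Step 1}. $Q$ is continuous in $(0,T]$, and $Q(\la)\to0$ as $\la\to0$.

\smallskip

\noindent Let $x$ vary in a bounded subset of $\R^N_+$. Since $u\in\cL\cap C^s_{\rm loc}$, the functions $U(X)=x_N^{-s}(u(x+x_NX)-u(x))$ are bounded in $\cL\cap L^\infty(B_1)$. They solve
$$
LU=x_N^s\,h(x_N(1+X_N))\,f(u(x)+x_N^sU).
$$
By (i), the right-hand side is uniformly Lipschitz in $(X,U)$ for $X\in B_{1/2}$. Finitely many applications of the interior estimates in \cite{S} give $u\in C^1(\R^N_+)$ and $|\nabla u(x)|\le Cx_N^{s-1}$ on bounded sets.

Integrating along $[x,x^*]$, we see that the expression in the supremum is $O((x_N^*)^s)$. It therefore extends continuously to the compact set $\{(x,\la):\ 0\le\la\le T,\ |x-a|\le R+\la,\ x_N\ge0\}$. On the sphere its value is $-x_N\p_\nu\log u$ if $x_N>0$, and zero if $x_N=0$. As the closed caps vary continuously with $\la$ and shrink to the origin, the assertion follows.

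\medskip

\noindent{\bf Step 2}. If $R$ is large, then for every $\la\in(0,T]$ the inequality $Q(\la)\le2\e$ implies $Q(\la)\le\e$.

\smallskip

\noindent Let $x\in\mathcal C_\la$ and let $p$ be the point of $\p\Sigma$ on the segment $[x,x^*]$. Since $j(x)\le2$, we have $p_N\ge x_N^*/3$. Take $D=Mx_N^*$, with $M>8$ to be chosen. Then $|x-p|<D/4$, and $D\le\rho/8$ for large $R$.

We claim that the integral in Lemma \ref{reflect} vanishes. Let $y\in\Sigma\cap B_{2D}(p)$. Since $y^*\notin\Sigma$ and $|y^*-p|\le3D$, we have $\nu\cdot(y^*-p)\ge-9D^2/(2\rho)$. By \eqref{geom},
$$
y_N^*\ge p_N-CD\big(\sqrt{T/R}+D/R\big)>0,
$$
provided that $R$ is large in terms of $M$ and $T$. Thus $Lw(y)\ge0$ if $y_N\le0$. If $y_N>0$ and $w(y)<0$, then $y\in\mathcal C_\la$ and $u(y)>u(y^*)$. Using (ii), $Q(\la)\le2\e$, \eqref{geom} and (i), we get
$$
\frac{f(u(y))}{f(u(y^*))}\le\exp\left(\frac{2q\e\,d(y)}{y_N^*}\right)\le\exp\left(\gamma\frac{y_N^*-y_N}{y_N^*}\right)\le\left(\frac{y_N^*}{y_N}\right)^\gamma\le\frac{h(y_N^*)}{h(y_N)}.
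$$
As $j(y)>1$, again $Lw(y)\ge0$, and the claim is proved.

Lemma \ref{reflect} and Lemma \ref{hopf} with $z=x^*$ now give
$$
\frac{u(x)}{u(x^*)}\le j(x)^{N-2s}+C\frac{d(x)}DM^s\le1+C\frac{d(x)}{x_N^*}\left(\frac TR+M^{s-1}\right).
$$
Hence $Q(\la)\le C(T/R+M^{s-1})$ with $C=C(N,s)$. This is at most $\e$ if we choose first $M$ and then $R$ large.

\medskip

By Steps 1 and 2, $Q(T)\le\e$ for all large $R$. A fixed $x$ with $0<x_N<T$ belongs to $\mathcal C_T$ for large $R$, and $x^*\to(x',2T-x_N)$. Letting $R\to+\infty$ and then $\e\to0$, we obtain $u(x)\le u(x',2T-x_N)$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\section{A coupling lemma}

Let $n=N-1$ and let $L'$ be the fractional Laplacian in $\R^n$. Its kernel is $K'(\zeta)=\int_\R K(\zeta,\eta)\,d\eta$. Functions on $\R^n$ will also be regarded as functions on $\R^N$ which do not depend on $x_N$.

Let $v:\R^n\to[0,+\infty]$ be lower semicontinuous, with $v\in\cL$. We say that $v$ is \emph{touched from below} at $z$ if there is a $C^{2s+\beta}$ function $\varphi_0\le v$ near $z$ with $\varphi_0(z)=v(z)$. Set $\ell(\zeta)=\chi_0(\zeta,0)\nabla\varphi_0(z)\cdot\zeta$, or $\ell=0$ if $2s+\beta<1$. Then $v(z+\zeta)-v(z)-\ell(\zeta)\ge-C\min\{|\zeta|^{2s+\beta},1\}$. Since $\ell$ is odd, the principal value
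\begin{equation}\label{Lv}
L'v(z)=-\int_{\R^n}(v(z+\zeta)-v(z)-\ell(\zeta))K'(\zeta)\,d\zeta
\end{equation}
exists in $[-\infty,+\infty)$.

Define the convex function $\phi$ by $\phi(0)=0$ and $\phi'(t)=2\min\{t^+,3\}$, and let $\psi(x')=\sqrt{1+|x'|^2}-1$. For $\ka,\e\ge0$ and $\la>0$ set
\begin{equation}\label{radius}
r(x)=\ka\la\,\phi\left(1-\frac{x_N}\la-\e\psi\Big(\frac{x'}\la\Big)\right).
\end{equation}
In the next lemma $u$ and $v$ need not solve any equation.

\begin{lemma}\label{coupling}
There is $\de_0=\de_0(N,s)\in(0,\frac1{24})$ with the following property. Let $\ka,\e\in[0,\de_0]$, let $u$ be regular and $v$ as above, and assume that
\begin{equation}\label{order}
u(x)\le v(z)\quad\hbox{whenever }|z-x'|\le r(x).
\end{equation}
Suppose that $u(x_0)=v(z_0)$ for one such pair, with $x_{0,N}\ge-\la$. Then $v$ is touched from below at $z_0$, and
$$
Lu(x_0)\ge k^{2s}L'v(z_0)
$$
for some $k\ge1-\e$. If $\e=0$, then in addition $k^2\ge1+|z_0-x_0'|^2/\la^2$.
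\end{lemma}

\begin{proof}
By scaling we take $\la=1$. If $z_0=x_0'$, the inequality $u(x)\le v(x')$ gives the conclusion with $k=1$. Otherwise, after decreasing $\ka$, we have $z_0-x_0'=r_0e$, where $|e|=1$ and $r_0=r(x_0)=\ka t_0^2$ with $0<t_0\le2$.

For $(\xi,\eta)\in\R^n\times\R$ we write $r(\xi,\eta)$ in place of $r(x_0+(\xi,\eta))$, so that $r(0,\eta)=\ka\phi(t_0-\eta)$. Set $U(\xi,\eta)=u(x_0+(\xi,\eta))-u(x_0)$ and $V(\zeta)=v(z_0+\zeta)-v(z_0)$. Then
\begin{equation}\label{adm}
U(\xi,\eta)\le V(\zeta)\quad\hbox{whenever }|r_0e+\zeta-\xi|\le r(\xi,\eta).
\end{equation}
Let $a=(a',a_N)=\nabla r(0,0)$ and $k=|(e+a',a_N)|$. We have $r_0\le|a_N|=2\ka t_0\le1$ and $|a'|\le\e|a_N|$, which gives the stated bounds for $k$.

We are going to transport the measure $K\,d\xi\,d\eta$ onto $k^{2s}K'\,d\zeta$ while respecting the constraint in \eqref{adm}. All constants, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $N$ and $s$. Divergences are taken in $\zeta$.

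\medskip

\noindent{\bf Step 1}. A shear.

\smallskip

\noindent Since $|\nabla r|\le12\ka$, the map $\xi\mapsto\zeta=\xi+(r(\xi,\eta)-r_0)e$ is a diffeomorphism of $\R^n$ for every $\eta$. Its inverse has the form $\xi=\zeta-\theta(\zeta,\eta)e$, where $\theta\in C^{1,1}$, $\theta(0,0)=0$ and $|\nabla\theta|\le C\ka$. By \eqref{adm}, $V(\zeta)\ge U(\zeta-\theta(\zeta,0)e,0)$, so $v$ is touched from below at $z_0$. The image of $K(\xi,\eta)\,d\xi$ under the shear has density
$$
m(\zeta,\eta)=K(\zeta-\theta e,\eta)(1-\p_e\theta)=(1+O(\ka))K(\zeta,\eta).
$$
Let $\hat\theta$ and $\hat m$ be the corresponding objects for the linearized map $A(\xi,\eta)=\xi+(a\cdot(\xi,\eta))e$. Differentiation shows that
\begin{equation}\label{mg}
m=\hat m-\p_eg,\qquad\hbox{where}\quad g(\zeta,\eta)=\int_{\hat\theta(\zeta,\eta)}^{\theta(\zeta,\eta)}K(\zeta-\tau e,\eta)\,d\tau.
\end{equation}
In terms of the remainder $\cR(\xi,\eta)=r(\xi,\eta)-r_0-a\cdot(\xi,\eta)$, we have $\theta-\hat\theta=\cR(\zeta-\theta e,\eta)/(1+a'\cdot e)$. Let $\omega(t)=\min\{t,t^2\}$. It follows from \eqref{radius} that $\cR(0,\eta)\ge0$ for all $\eta$, that $\cR(0,\eta)\ge\ka\omega(|\eta|)$ for $\eta<0$, and that
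$$
|\nabla\cR(y)|\le C\ka\min\{|y|,1\},\qquad|\nabla_\xi\cR(y)|\le C\ka\e\min\{|y|,1\}.
$$
Consequently, for $y=(\zeta,\eta)$,
\begin{equation}\label{g}
g(y)=\big[\cR(0,\eta)+O(\de_0\ka\,\omega(|y|))\big]K(y),\quad|\nabla_\zeta g(y)|\le C\ka\min\{|y|,1\}K(y).
\end{equation}
Now $\omega(|y|)\le\omega(|\zeta|)|y|^2/|\zeta|^2$, and $\int_\R|y|^2K(y)\,d\eta=C|\zeta|^2K'(\zeta)$ because $N+2s>3$. Setting $J(\zeta)=\int_\R g\,d\eta$ and $E(\zeta)=\int_\R\cR(0,\eta)K(\zeta,\eta)\,d\eta$, we deduce that
\begin{equation}\label{J}
E\asymp\ka\,\omega(|\zeta|)K',\qquad J=(1+O(\de_0))E,\qquad|\zeta||\nabla J|\le CE.
\end{equation}
Also, $J\in C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$.

\medskip

\noindent{\bf Step 2}. There is an odd vector field $Y$, smooth in $\R^n\setminus\{0\}$ and orthogonal to $e$, such that for $\zeta\ne0$
\begin{equation}\label{Y}
\int_\R\hat m\,d\eta-\dv Y=k^{2s}K',\qquad|Y|+|\zeta||\nabla Y|\le C\de_0\ka t_0|\zeta|K'.
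\end{equation}

\smallskip

\noindent The matrix $S=AA^T$ verifies $Se\cdot e=k^2$ and $|S-{\rm Id}|\le C(|a'|+|a|^2)\le C\de_0\ka t_0$. Let $S=\Lambda\Lambda^T$ be its Cholesky factorization, with $\Lambda$ lower triangular in an orthonormal basis whose first vector is $e$. Set $M=k\Lambda^{-1}$. Then $MSM^T=k^2{\rm Id}$ and $|M-{\rm Id}|\le C\de_0\ka t_0$, and the range of $M-{\rm Id}$ is orthogonal to $e$.

For $0\le\tau\le1$ let $M_\tau={\rm Id}+\tau(M-{\rm Id})$ and $S_\tau=M_\tau SM_\tau^T$. Since $K$ is radial, its image under $M_\tau A$ has density
$$
\varrho_\tau(\zeta)=(\det S_\tau)^{-1/2}K'(S_\tau^{-1/2}\zeta).
$$
We have $\varrho_0=\int_\R\hat m\,d\eta$, $\varrho_1=k^{2s}K'$ and $\p_\tau\varrho_\tau+\dv(\varrho_\tau(M-{\rm Id})M_\tau^{-1}\zeta)=0$. Thus we may take $Y=\int_0^1\varrho_\tau(M-{\rm Id})M_\tau^{-1}\zeta\,d\tau$.

\medskip

\noindent{\bf Step 3}. Distribution of the flux $Y-Je$ among the slices with $\eta<0$.

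\smallskip

\noindent The function $t\mapsto r(0,-t)=\ka\phi(t_0+t)$ is nondecreasing for $t>0$, and its quotient by $t^2$ is nonincreasing. Hence
$$
\int_{-\infty}^0r(0,\eta)K(\zeta,\eta)\,d\eta\asymp\ka\phi(t_0+|\zeta|)K'(\zeta),
$$
and the proportion of this integral which comes from $|\eta|/|\zeta|\notin[1/R,R]$ is $O(R^{-1}+R^{3-N-2s})$. We can therefore fix $\chi_1\in C_c^\infty(-\infty,0)$, depending only on $N$ and $s$, with $0\le\chi_1\le1$ and
$$
Z(\zeta):=\int_\R\chi_1(\eta/|\zeta|)\,r(0,\eta)K(\zeta,\eta)\,d\eta\ge\frac9{10}\int_{-\infty}^0r(0,\eta)K(\zeta,\eta)\,d\eta.
$$
The function $Z$ is radial and smooth for $\zeta\neq0$, with $Z\asymp\ka\phi(t_0+|\zeta|)K'$ and $|\zeta||\nabla Z|\le CZ$.

For $\eta<0$ we have $\cR(0,\eta)+\cR(0,-\eta)\le r(0,\eta)$, because $r(0,-\eta)\le r_0$. Thus $E\le\frac{10}9Z$. If $\de_0$ is small, \eqref{J} and \eqref{Y} give
$$
0<\frac JZ\le\frac54,\qquad\frac{|Y|^2}{JZ}\le\frac{C\de_0^2\,t_0^2\,|\zeta|^2}{\omega(|\zeta|)\phi(t_0+|\zeta|)}\le C\de_0^2\le\frac14.
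$$
Here we used $\phi(t_0+|\zeta|)\ge t_0^2$ for $|\zeta|\le1$, and $\phi(t_0+|\zeta|)\ge|\zeta|$ for $|\zeta|\ge1$. Since $Y\cdot e=0$, expanding the square shows that
\begin{equation}\label{ball}
\left|e+\mu\,\frac{Y-Je}Z\right|\le1\quad\hbox{for }0\le\mu\le\frac43.
\end{equation}
Now define, for $0\le\tau\le1$,
$$
F(\zeta,\eta)=\chi_1(\eta/|\zeta|)\,r(0,\eta)K(\zeta,\eta)\,\frac{Y(\zeta)-J(\zeta)e}{Z(\zeta)},\qquad m_\tau=m-\tau\dv F.
$$
On the support of $F$ we have $|\eta|\asymp|\zeta|$, hence $r(0,\eta)\asymp Z/K'$. By \eqref{J} and \eqref{Y}, $|\dv F|\le C\ka K$, so that $m_\tau=(1+O(\ka))K>0$. Since $\int_\R(ge+F)\,d\eta=Y$, we obtain from \eqref{mg} and \eqref{Y}
\begin{equation}\label{marg}
m_1=\hat m-\dv(ge+F),\qquad\int_\R m_1(\zeta,\eta)\,d\eta=k^{2s}K'(\zeta).
\end{equation}

\medskip

\noindent{\bf Step 4}. For a.e. $\eta\ne0$,
\begin{equation}\label{slice}
\int_{\R^n}U(\xi,\eta)K(\xi,\eta)\,d\xi\le\int_{\R^n}V(\zeta)m_1(\zeta,\eta)\,d\zeta.
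\end{equation}

\smallskip

\noindent For fixed $\eta\ne0$, the field $F/m_\tau$ is Lipschitz and compactly supported in $\zeta$, and $m_\tau$ solves the continuity equation with this velocity. Hence the flow $\dot\zeta_\tau=(F/m_\tau)(\zeta_\tau,\eta)$ transports $m$ onto $m_1$ (see \cite{M} or \cite[Section 8.1]{AGS}). Starting it at $\zeta_0=\xi+(r(\xi,\eta)-r_0)e$, we get a map $\xi\mapsto\zeta_1$ which sends $K\,d\xi$ to $m_1\,d\zeta$.

If the trajectory is not stationary, then $\eta<0$ and $|\xi|\le C|\eta|$. In that case
$$
r(\xi,\eta)=\ka\phi\big(t_0+|\eta|+O(\e|\eta|)\big)=(1+O(\e))\,r(0,\eta).
$$
Thus in all cases $\dot\zeta_\tau=\mu\,r(\xi,\eta)(Y-Je)/Z$, with $0\le\mu\le1+O(\de_0)\le\frac43$. By \eqref{ball},
$$
|r_0e+\zeta_1-\xi|=\left|\int_0^1\big(r(\xi,\eta)e+\dot\zeta_\tau\big)\,d\tau\right|\le r(\xi,\eta).
$$
Therefore $U(\xi,\eta)\le V(\zeta_1)$ by \eqref{adm}, and \eqref{slice} follows.

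\medskip

\noindent{\bf Step 5}. Completion of the proof.

\smallskip

\noindent We integrate \eqref{slice} over $|\eta|>\de$ and let $\de\to0$. The left-hand side tends to $-Lu(x_0)$. By \eqref{Lv}, \eqref{marg} and Tonelli's theorem, the integral of $(V-\ell)m_1$ tends to $-k^{2s}L'v(z_0)$. It remains to show that
$$
\int_{|\eta|>\de}\int_{\R^n}\ell\,m_1=\int_{|\eta|>\de}\int_{\R^n}\big(\ell\,\hat m+\nabla\ell\cdot(ge+F)\big)\to0.
$$
The term $\ell\hat m$ is odd in $(\zeta,\eta)$, and the part of $\nabla\ell\cdot F$ which contains $Y$ is odd in $\zeta$. Both integrate to zero. What is left is $\p_e\ell\,(g+F\cdot e)$. By \eqref{g} and \eqref{J}, $\int_\R|g+F\cdot e|\,d\eta\le C\omega(|\zeta|)K'(\zeta)$, so this term is integrable in $\R^N$. Its integral is zero, because $\int_\R(g+F\cdot e)\,d\eta=J-J=0$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
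If $u$ is bounded, we may replace $f(t)$ by $f(\min\{t,\sup u\})$, so (H3) is then no restriction. Assume for a contradiction that $u$ is a positive solution in one of the situations (A), (B). By Theorem \ref{mono}, the limit
$$
v(x')=\lim_{t\to+\infty}u(x',t)=\sup_{t\in\R}u(x',t)\in(0,+\infty]
$$
exists and is lower semicontinuous. We write $u^T=u(\cdot+Te_N)$.

\medskip

\noindent{\bf Step 1}. $v\not\equiv+\infty$.

\smallskip

\noindent Let $m=h(1)\inf_{[1,+\infty)}f>0$. Consider $\underline u(x)=A(\Phi*\chi_0)(x/\rho)-1$, which verifies $L\underline u=A\rho^{-2s}\chi_0(x/\rho)$. We fix $A$ so that $\underline u\ge1$ in $B_{2\rho}$, and then $\rho$ so that $A\rho^{-2s}<m$. There is $R$ such that $\underline u\le0$ outside $B_R$.

Consider the set of points $a$ with $a_N\ge R+1$ such that $u>\underline u(\cdot-a)$ in $\R^N$. It is relatively open. It is also closed. Otherwise some translate would touch $u$ from below at a point $x\in B_R(a)$, where $0<Lu(x)\le L\underline u(x-a)<m$. This forces $x\in B_{2\rho}(a)$, hence $u(x)\ge1$ and $Lu(x)\ge m$, which is absurd.

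If $v\equiv+\infty$, this set is nonempty by Dini's theorem, so it is the whole half-space $\{a_N\ge R+1\}$. Then $u\ge1$ and $Lu\ge m$ there, contradicting Lemma \ref{linear}.

\medskip

\noindent{\bf Step 2}. $v\in\cL$, and if $v$ is touched from below at $z$, then
\begin{equation}\label{visc}
L'v(z)\ge h(t)f(v(z))\quad\hbox{for every }t>0.
\end{equation}

\smallskip

\noindent Take $x'$ with $v(x')<+\infty$ and apply Lemma \ref{hopf} to $u^T$ at $(x',1)$ with $D=1$. Fatou's lemma gives $v\in\cL$, and then $u^T\to v$ in $\cL$ by dominated convergence.

Let $\varphi_0$ touch $v$ from below at $z$. Set $x_0=(z,0)$ and $\varphi(x)=\varphi_0(x')-|x-x_0|^2$. For small $\de$, the function $v-\varphi$ has a strict minimum in $\overline B_{2\de}(x_0)$ at $x_0$. The continuous functions $u^T$ increase to $v$ in this ball for $T>2\de$. Hence the minimum points $x_T$ of $u^T-\varphi$ there verify $x_T\to x_0$ and $u^T(x_T)\to v(z)$. We evaluate the equation for $u^T$ at $x_T$, and use $\varphi$ to bound the integral over $B_\de(x_T)$. Letting $T\to+\infty$, we get
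$$
h(t)f(v(z))\le C\de^\beta+\int_{|y|>\de}(v(z)-v(z+y'))K(y)\,dy.
$$
Then \eqref{visc} follows as $\de\to0$.

\medskip

\noindent{\bf Step 3}. There is $\ka_0=\ka_0(N,s)>0$ such that
\begin{equation}\label{cone}
u(x)\le v(z)\quad\hbox{whenever }x_N<0\hbox{ and }|z-x'|\le\ka_0|x_N|.
\end{equation}

\smallskip

\noindent Applying \eqref{rep} to $u^T$ and using Fatou's lemma, we see that $v(x)\ge\int_{B^c}P_B(x,y)v(y)\,dy$ for all balls $B\ni x$. Thus $v$ is a nonnegative $s$-superharmonic function in $\R^N$. By the Riesz representation theorem \cite[Theorem 1.30]{La}, we have $v=c_0+\Phi*\mu$ everywhere, for a unique constant $c_0\ge0$ and a unique measure $\mu\ge0$. By uniqueness, $\mu$ is invariant under vertical translations, so $d\mu=d\nu(y')\,dy_N$. Hence
$$
v(z)=c_0+\int_{\R^n}\Phi_n(|z-y'|)\,d\nu(y'),\qquad\Phi_n(|\xi|):=\int_\R\Phi(\xi,\eta)\,d\eta=c|\xi|^{2s-n}.
$$
Let $x_N<0$ and $B=B_\rho(-\rho e_N)$ with $\rho$ large. Since $Lu\le0$ in $B$ and $u\le v$, formula \eqref{rep} gives
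$$
u(x)\le c_0+\int_{\R^N}\big(\Phi(x-y)-G_B(x,y)\big)\,d\mu(y).
$$
The integrand decreases with $\rho$. Since $1-I(t)\le Ct^{s-N/2}$, it is bounded by a multiple of $(1+|y|)^{2s-N}$, which is $\mu$-integrable because $v\not\equiv+\infty$. Letting $\rho\to+\infty$ and rescaling,
\begin{equation}\label{uH}
u(x)\le c_0+\int_{\R^n}|x_N|^{2s-n}\,\mathcal H\Big(\frac{x'-y'}{|x_N|}\Big)\,d\nu(y'),
\end{equation}
where
$$
\mathcal H(\xi)=\int_\R\Phi(\xi,\eta+1)\left[1-I\left(\frac{4\eta^-}{|\xi|^2+(\eta+1)^2}\right)\right]d\eta.
$$
The last integrand is bounded for $|\eta+1|\le\frac12$, by the same estimate for $1-I$, and it is at most $C|\eta+1|^{2s-N}$ elsewhere. So $\mathcal H\le C_1$. For $1+|\xi|\le-\eta\le2(1+|\xi|)$, the value of $I$ is at least $c(1+|\xi|)^{-s}$. Therefore
$$
\mathcal H(\xi)\le\Phi_n(|\xi|)-c(1+|\xi|)^{s-n}.
$$
Choose $\de>0$ with $\Phi_n(2\de)\ge C_1$. For $|\xi|\ge\de$ we have
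$$
\Phi_n(|\xi|)-\Phi_n(|\xi|+\ka_0)\le C\ka_0|\xi|^{2s-n-1}\le C_\de\,\ka_0(1+|\xi|)^{s-n}.
$$
Thus $\mathcal H(\xi)\le\Phi_n(|\xi|+\ka_0)$ for all $\xi$, provided that $\ka_0\le\de$ is small. If $|z-x'|\le\ka_0|x_N|$, the integrand in \eqref{uH} is then at most $\Phi_n(|z-y'|)$. This proves \eqref{cone}.

\medskip

\noindent{\bf Step 4}. Let $\ka_1=\min\{\de_0,\ka_0/12\}$. For every $\la>0$ there is $\e\in[0,\de_0]$ such that \eqref{order} holds with $\ka=\ka_1$.

\smallskip

\noindent In situation (A) we take $\e=0$. In situation (B) the weight is strictly increasing in $(0,+\infty)$, and we take $\e\in(0,\de_0]$ with $(1-\e)^{2s}h(2\la)>h(\la)$. Write $r_\ka$ for the radius \eqref{radius}.

Property \eqref{order} holds for $\ka=0$. Let $\ka_*$ be the supremum of those $\ka\in[0,\ka_1]$ for which it holds. Then it holds for $\ka_*$ as well. Indeed, if $0<|z-x'|\le r_{\ka_*}(x)$, moving $x'$ slightly towards $z$ makes this inequality strict, because $|\nabla r_{\ka_*}|<1$, and we may use the continuity of $u$.

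Suppose that $\ka_*<\ka_1$, and let $\ka\in(\ka_*,\ka_1)$. For $x_N\le-\la$ we have $r_\ka(x)\le12\ka|x_N|\le\ka_0|x_N|$. By \eqref{cone} and $u\le v$, every pair $(x,z)$ which violates \eqref{order} verifies
\begin{equation}\label{where}
-\la<x_N<\la-\e\la\,\psi(x'/\la).
\end{equation}

\smallskip

\noindent{\it Situation} (B). The set \eqref{where} is bounded, since $\e>0$. Letting $\ka\downarrow\ka_*$ and using lower semicontinuity, we find a pair with $|x_{0,N}|\le\la$, $|z_0-x_0'|\le r_{\ka_*}(x_0)$ and $u(x_0)=v(z_0)$. Lemma \ref{coupling} and \eqref{visc} give
$$
h(\la)f(u(x_0))\ge Lu(x_0)\ge(1-\e)^{2s}h(2\la)f(u(x_0)),
$$
which contradicts the choice of $\e$.

\smallskip

\noindent{\it Situation} (A). Let $v_\ka(x)=\min\{v(z):|z-x'|\le r_\ka(x)\}$, which is lower semicontinuous, and let $m=m(\ka)=\sup(u-v_\ka)>0$. In the strip $\{|x_N|\le\la\}$ we have $r_\ka-r_{\ka_*}\le4\la(\ka-\ka_*)$, and $u$ is uniformly continuous there. Hence $m\to0$ as $\ka\downarrow\ka_*$.

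The function $\Psi(x)=\frac12(1+\chi_0(x_Ne_N/\la))$ takes values in $[\frac12,1]$ and equals $1$ in the strip. So $L\Psi\ge2c$ in the strip for some $c>0$, and $u-v_\ka\le m\Psi$ in $\R^N$ by \eqref{where}. Fix $\sigma\in(0,\frac14)$ with $\sigma\|L\chi_0\|_\infty\le c$, and choose $x_1$ with $(u-v_\ka)(x_1)>(1-\sigma)m$. The function
$$
u-m\Psi+\sigma m\chi_0(\cdot-x_1)-v_\ka
$$
is positive at $x_1$ and nonpositive outside $B_2(x_1)$. It therefore attains a positive maximum $M$ at some $x_0$. At this point $u>v_\ka$, so $|x_{0,N}|<\la$. Let $z_0$ realize the minimum in $v_\ka(x_0)$. We apply Lemma \ref{coupling} to $u-m\Psi+\sigma m\chi_0(\cdot-x_1)-M$. Together with \eqref{visc}, this yields
\begin{equation}\label{last}
h(\la)\big[f(u(x_0))-k^{2s}f(v(z_0))\big]\ge cm\ge c\,(u(x_0)-v(z_0))>0,
\end{equation}
where $k^2\ge1+|z_0-x_0'|^2/\la^2$.

Since $k\ge1$, the first condition in \eqref{origin} shows that $u(x_0)\ge2\de$ for some $\de>0$ independent of $\ka$. Now let $\ka\downarrow\ka_*$. The values $u(x_0)$ stay in a compact subset of $(0,+\infty)$, and $u(x_0)-v(z_0)\to0$. Then \eqref{last} forces $k\to1$, so that $|z_0-x_0'|\to0$. By Theorem \ref{mono} and uniform continuity, the point $y=(z_0,\la)$ verifies
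$$
u(y)\ge u(z_0,x_{0,N})=u(x_0)+o(1).
$$
Consequently $u(y)\ge\de$ and $0\le w_{2\la}(y)\le v(z_0)-u(y)\to0$. This contradicts Lemma \ref{compact} with $\mu=2\la$ and $b=\la$.

\medskip

\noindent{\bf Step 5}. Conclusion.

\smallskip

\noindent The number $\ka_1$ does not depend on $\la$, and for fixed $x$ we have $r_{\ka_1}(x)/\la\to\ka_1$ as $\la\to+\infty$. By Step 4, $u(x)\le v(z)$ for all $x\in\R^N$ and $z\in\R^n$. Hence $v\equiv\sup u$, and this constant is finite by Step 1. But then \eqref{visc} reads $0\ge h(1)f(\sup u)$, contrary to (H1) and (H2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A positive zero of $f$ is a constant solution. Suppose that $f$ has no such zero. If $f<0$ in $(0,+\infty)$, we replace $x_N$, $h(t)$ and $f$ by $-x_N$, $-h(-t)$ and $-f$, so we may assume that $f>0$. After a translation which brings the largest zero of $h$ to the origin, (H1), (H2) and \eqref{origin} hold, and Theorem \ref{th1} applies.
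\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an, A. Quaas, \emph{A Liouville theorem for indefinite fractional diffusion equations and its application to existence of solutions}, arXiv:1705.05632.

\bibitem{BCDN} H. Berestycki, I. Capuzzo-Dolcetta, L. Nirenberg, \emph{Superlinear indefinite elliptic problems and nonlinear Liouville theorems}, Topol. Methods Nonlinear Anal. 4 (1994), 59--78.

\bibitem{BGR} R. M. Blumenthal, R. K. Getoor, D. B. Ray, \emph{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. 99 (1961), 540--554.

\bibitem{C} L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

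\bibitem{CG} W. Chen, Y. Guo, \emph{Master equations with indefinite nonlinearities}, arXiv:2405.02091.

\bibitem{CLZ} W. Chen, C. Li, J. Zhu, \emph{Fractional equations with indefinite nonlinearities}, Discrete Contin. Dyn. Syst. 39 (2019), 1257--1268.

\bibitem{CLZh} W. Chen, Y. Li, R. Zhang, \emph{Direct method of moving spheres on fractional order equations}, arXiv:1509.03785.

\bibitem{CWW} W. Chen, L. Wu, P. Wang, \emph{Nonexistence of solutions for indefinite fractional parabolic equations}, arXiv:2108.02345.

\bibitem{CZ} W. Chen, J. Zhu, \emph{Indefinite fractional elliptic problem and Liouville theorems}, arXiv:1404.1640.

\bibitem{DL} Y. Du, S. Li, \emph{Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations}, Adv. Differential Equations 10 (2005), 841--860.

\bibitem{FW} M. M. Fall, T. Weth, \emph{Monotonicity and nonexistence results for some fractional elliptic problems in the half space}, arXiv:1309.7230.

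\bibitem{GMS} N. Guillen, C. Mou, A. \'Swi\c{e}ch, \emph{Coupling L\'evy measures and comparison principles for viscosity solutions}, arXiv:1805.06955.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, \emph{Classification of bounded nonnegative solutions to semilinear elliptic equations in a half-space}, arXiv:2612.39144.

\bibitem{La} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{Lin} C.-S. Lin, \emph{On Liouville theorem and a priori estimates for the scalar curvature equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 27 (1998), 107--130.

\bibitem{M} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{QWW} Z. Qian, S. Wang, J. Wei, \emph{On nonnegative solutions of semilinear elliptic equations in half spaces}, arXiv:2612.35068.

\bibitem{S} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007), 67--112.

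\bibitem{WW} P. Wang, L. Wu, \emph{Liouville theorems for mixed local and nonlocal indefinite equations}, arXiv:2602.17944.

\end{thebibliography}

\end{document}
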